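\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent\textit{Proof.}\ }{\hfill$\Box$\par\medskip}

\newcommand\Real{\mathbb R}
\newcommand\Realp{\mathbb R_{\geq 0}}
\newcommand\One{\mathbf 1}
\newcommand\CLin{\mathbf{CLin}}
\newcommand\Cstab{\mathbf{Cstab}}
\newcommand\PCOH{\mathbf{Pcoh}}
\newcommand\Ball{\mathcal B}
\newcommand\Mod{\mathsf{Mod}}
\newcommand\Pc{\mathsf P}
\newcommand\Pb{\overline{\mathsf P}}
\newcommand\Norm[1]{\|#1\|}
\newcommand\Tc{\mathbin{\widehat\otimes}}
\newcommand\With{\mathbin{\&}}
\newcommand\Id{\mathrm{Id}}
\newcommand\Ev{\mathsf{ev}}
\newcommand\Der{\mathsf{der}}
\newcommand\Dig{\mathsf{dig}}
\newcommand\Proj{\mathsf{pr}}
\newcommand\Ex{\mathord{!}}

\title{The linear structure of cones by generators and relations}
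\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Ehrhard proved that separated complete positive cones and linear
  Scott-continuous maps form a symmetric monoidal closed category
  which extends that of probabilistic coherence spaces, and that this
  category is a model of intuitionistic linear logic. We give a short
  elementary proof, under the same hypotheses. An element of the
  tensor product is defined to be a bounded natural way of evaluating
  bilinear maps, and the universal property follows from a one-line
  identity. Associativity and coherence are obtained by currying. The
  proof needs no adjoint functor theorem and no density argument. The
  same construction gives the exponential, whose properties we derive
  by M\"obius inversion without assuming any result on stable
  functions.
\end{abstract}

\section{Introduction}

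Probabilistic coherence spaces (PCSs), proposed by
Girard~\cite{Girard} and developed by Danos and Ehrhard~\cite{DE},
form a model $\PCOH$ of linear logic suited to discrete probabilistic
computation. To reach continuous distributions, Ehrhard, Pagani and
Tasson~\cite{EPT} turned to the normed cones of
Selinger~\cite{Selinger} and built a category $\Cstab$ of cones and
\emph{stable} functions. Ehrhard~\cite{Ehrhard} then studied the
category $\CLin$ of separated cones and linear continuous maps. His
main theorem says that \emph{$\CLin$ is a symmetric monoidal closed
  category (SMCC) in which $\PCOH$ embeds as a full sub-SMCC}. He
completed it with an exponential whose Kleisli category is $\Cstab$,
obtaining a model of intuitionistic linear logic.

The obstacle is the tensor product. Starting from pure tensors, one has
to adjoin sums, differences and least upper bounds (lubs), repeatedly,
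and it is unclear why a bilinear map should extend consistently through
this process. In~\cite{Ehrhard} the tensor product is therefore
obtained from the special adjoint functor theorem, after proving that
$\CLin$ is complete and well-powered and that $P\multimap\_$ preserves
limits. It is compared with the tensor product of PCSs by a transfinite
induction. Associativity and the pentagon are then transported from
$\PCOH$, which requires a proof that PCSs are dense in cones and an
extension theorem for natural transformations between separately
cocontinuous functors.

None of these steps is needed. Whatever an element $z$ of the tensor
product of $P$ and $Q$ may be, it must give a value $z(f)\in R$ to each
bilinear $f:P\times Q\to R$, naturally in $R$. We take this as the
definition of $z$. The linear extension of $f$ is then $z\mapsto z(f)$,
so there is no consistency to check. The extension is unique because
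$z$, applied to the canonical bilinear map, returns $z$ itself.

\paragraph*{Contents.}
The proof of the main theorem has three steps.
\begin{itemize}
\item The definition just described produces a cone from any set of
  generators and relations (Theorem~\ref{th:present}). In particular
  there is a universal bilinear map.
\item A universal multilinear map remains universal in the presence of
  further arguments, since these can be curried into the codomain
  (Lemma~\ref{lem:param}). This gives the whole SMCC structure
  (Theorem~\ref{th:smcc}).
\item The tensor product of PCSs has the same universal property, by
  one application of the Hahn--Banach theorem in finite dimension
  (Theorem~\ref{th:pcoh}).
\end{itemize}
Section~\ref{sec:exp} applies Theorem~\ref{th:present} again to get the
exponential. The only results we import are the Hahn--Banach theorem
and the basic description of $\PCOH$, and they serve only in the third
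step. Two routine lemmas on cones are proved in the Appendix.

\paragraph*{Related work.}
The simplest earlier treatment we know is that of Ehrhard and
Geoffroy~\cite{EG}, on which recent work such as~\cite{GTW} relies. It
concerns \emph{integrable} cones. It already dispenses with density and
checks coherence on pure tensors, an improvement which its authors
attribute to a stronger axiom on the measurability tests of a cone.
Their tensor product and exponentials still come from the special
adjoint functor theorem, with the attendant proofs of completeness,
well-poweredness and preservation of limits. Here
Theorem~\ref{th:present} replaces all of that, and no axiom is added to
those of~\cite{Ehrhard}. Both earlier papers also base the exponential
on the cartesian closedness of a category of stable functions, which
for us is a consequence.

The ideas we combine are known in other settings. Our definition is a
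semantic form of the polymorphic encoding
$\forall R.\,(P\multimap Q\multimap R)\multimap R$ of the tensor
product, see~\cite{BMP}. Awodey, Frey and Speight~\cite{AFS} showed
that imposing naturality gives such encodings their full universal
property, and~\cite{SW} adapts this to linear type theory. The
uniqueness argument is the classical proof that a limit of the identity
functor is initial (\cite{MacLane}, Chap.~X, Sec.~1). Deriving
associativity from multilinear maps is the usual method for modules,
put in general form by Hermida~\cite{Hermida}. Finite-dimensional
separation is also used for PCSs in~\cite{Ehrhard},
following~\cite{Girard}; applying it to the norm of the codomain is
what removes the transfinite induction. Describing total monotonicity
by a positive M\"obius transform is standard for belief
functions~\cite{Shafer}, and checking the exponential's diagrams on
promoted elements is taken from~\cite{Ehrhard}. Our contribution is the
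resulting proof for cones.

\section{Cones and their presentations}

We use the definitions of~\cite{Ehrhard}. A \emph{positive cone} is a
cancellative $\Realp$-semimodule $P$ with a norm
$\Norm\cdot:P\to\Realp$ which is homogeneous and subadditive, vanishes
only at $0$, and satisfies $\Norm x\leq\Norm{x+y}$. Write $x\leq y$
when $y=x+d$ for some $d\in P$. This is a partial order, and $d$, which
is unique, is written $y-x$. The notation $x_n\uparrow x$ means that
the sequence $(x_n)_{n\in\mathbb N}$ is monotone with lub $x$. The cone
is \emph{complete} if each monotone sequence in its unit ball $\Ball P$
has a lub, and this lub is in $\Ball P$. We write $\One$ for the
complete cone $\Realp$.

\begin{lemma}\label{lem:basic}
  The following hold in a complete positive cone.
  \begin{itemize}
  \item[(a)] A monotone sequence whose norms are at most $c$ has a lub,
    of norm at most $c$.
  \item[(b)] If $x_n\uparrow x$, $y_n\uparrow y$, and
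    $\lambda_n\uparrow\lambda$ in $\Realp$, then $x_n+y_n\uparrow x+y$
    and $\lambda_nx_n\uparrow\lambda x$.
  \item[(c)] If $(x_n)$ and $(y_n)$ are monotone with upper bounds $x$
    and $y$, and $x_n+y_n\uparrow x+y$, then $x_n\uparrow x$.
  \end{itemize}
\end{lemma}

By (a), a countable family whose finite partial sums are bounded in
norm has a sum, namely the lub of these partial sums.

\paragraph{Morphisms.}
A function $f$ defined on $P$ or on $\Ball P$ is \emph{continuous} if
$x_n\uparrow x$ in $\Ball P$ implies $f(x_n)\uparrow f(x)$. When $f$ is
linear, rescaling extends this implication to all of $P$. Moreover
$\Norm f=\sup_{x\in\Ball P}\Norm{f(x)}$ is then finite: if
$x_n\in\Ball P$ and $\Norm{f(x_n)}\geq4^n$, the element
$x=\sum_n2^{-n}x_n$ would satisfy $\Norm{f(x)}\geq2^n$ for all $n$.

Let $\CLin(P,Q)$ be the set of linear continuous maps $P\to Q$ of norm
at most $1$. The cone $P$ is \emph{separated} if the elements of
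$\CLin(P,\One)$ separate its points. From now on \emph{cone} means
separated complete positive cone. These are the objects of the category
$\CLin$.

\subsection{Linear and multilinear maps}

Let $P\multimap Q$ be the set of all linear continuous maps $P\to Q$,
with pointwise algebraic operations and the norm defined above.

\begin{lemma}\label{lem:hom}
  $P\multimap Q$ is a cone. Its order and the lubs of its bounded
  monotone sequences are pointwise.
\end{lemma}

For a list of cones $\vec P=(P_1,\dots,P_n)$, a map
$f:P_1\times\dots\times P_n\to R$ is \emph{multilinear} if it is linear
and continuous in each argument and
$\Norm{f(\vec x)}\leq\prod_i\Norm{x_i}$. We write $\CLin(\vec P;R)$ for
the set of such maps. It is $\CLin(P_1,R)$ for $n=1$ and $\Ball R$ for
$n=0$. The definition is invariant under permutation of the arguments.
Since algebraic operations, order and lubs in $Q\multimap R$ are
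pointwise and its norm is the operator norm, currying is a bijection
\begin{equation}\label{eq:curry}
  \CLin(\vec P,Q;R)\simeq\CLin(\vec P;Q\multimap R)\,.
\end{equation}

\subsection{Generators and relations}

A \emph{presentation} consists of a set $S$ of generators, a function
$c:S\to\Realp$, and a set of formal relations between generators, each
of one of the two shapes
\[
  \sum_{i=1}^k\alpha_is_i\leq\sum_{j=1}^l\beta_jt_j
  \quad(\alpha_i,\beta_j\in\Realp)\,,
  \qquad\qquad s_n\uparrow s\,.
\]
An equation stands for two inequalities. A \emph{model} in a cone $R$
is a function $f:S\to R$ such that $\Norm{f(s)}\leq c(s)$ for all $s$,
and such that every relation holds in $R$ when each generator is
replaced by its image. Let $\Mod(R)$ be the set of models in $R$; the
codomain is regarded as part of a model. If $f\in\Mod(R)$ and
$h\in\CLin(R,R')$, then $h\circ f\in\Mod(R')$.

A model $\eta\in\Mod(T)$ is \emph{universal} if $h\mapsto h\circ\eta$
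is a bijection $\CLin(T,R)\to\Mod(R)$ for every cone $R$. As usual, two
universal models are related by a unique isomorphism.

\begin{theorem}\label{th:present}
  Every presentation has a universal model.
\end{theorem}

\begin{proof}
  An \emph{operation} $z$ assigns to each model $f$, in any cone $R$,
  an element $z(f)\in R$, in such a way that
  $\Norm z=\sup_f\Norm{z(f)}$ is finite and
  \begin{equation}\label{eq:nat}
    h(z(f))=z(h\circ f)\qquad
    \text{for all }f\in\Mod(R)\text{ and }h\in\CLin(R,R')\,.
  \end{equation}
  By~\eqref{eq:nat} with $R'=\One$, and because $R$ is separated, $z$
  is determined by its restriction to the set $\Mod(\One)$. So the
  operations form a set\footnote{No quantification over classes is
    needed. Formally, $T$ is the set of all $\zeta:\Mod(\One)\to\Realp$
    such that for each $R$ and $f\in\Mod(R)$ there is a (necessarily
    unique) $z(f)\in R$ with $\ell(z(f))=\zeta(\ell\circ f)$ for all
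    $\ell\in\CLin(R,\One)$, the norms $\Norm{z(f)}$ being bounded.
    Taking $\ell=\Id$ shows that $z$ extends $\zeta$,
    and~\eqref{eq:nat} holds because
    $\ell(h(z(f)))=\zeta(\ell\circ h\circ f)=\ell(z(h\circ f))$ for all
    $\ell\in\CLin(R',\One)$.} $T$.

  With pointwise sums and scalar multiples, $T$ is a positive cone. If
  $z(f)\leq z'(f)$ for all $f$, then $f\mapsto z'(f)-z(f)$ is an
  operation, as linear maps preserve differences. So the order of $T$
  is pointwise. If $(z_n)$ is monotone in $\Ball T$, then
  $f\mapsto\sup_nz_n(f)$ is an operation of norm at most $1$, as
  morphisms are continuous. So $T$ is complete, with pointwise lubs.
  Hence for each $f\in\Mod(R)$ the map
  \[
    \widetilde f:T\to R\,,\qquad \widetilde f(z)=z(f)
  \]
  is linear, continuous and of norm at most $1$. The maps
  $\widetilde f$ with $f\in\Mod(\One)$ separate points, so $T$ is a
  cone.

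  For $s\in S$ let $\eta(s)$ be the operation $f\mapsto f(s)$. Its norm
  is at most $c(s)$, and $\eta$ satisfies the relations because they
  hold pointwise. Thus $\eta\in\Mod(T)$, and $\widetilde f\circ\eta=f$
  for every model $f$. This is the existence half of universality.

  Since $\eta$ is a model, each $z\in T$ can be applied to it, giving
  $z(\eta)\in T$. For every model $f$, \eqref{eq:nat} yields
  \[
    z(\eta)(f)=\widetilde f(z(\eta))=z(\widetilde f\circ\eta)=z(f)\,,
  \]
  that is, $z(\eta)=z$. Any $h\in\CLin(T,R)$ therefore satisfies
  $h(z)=h(z(\eta))=z(h\circ\eta)$, and so is determined by
  $h\circ\eta$.
\end{proof}

\section{The tensor product}

The multilinear maps on $\vec P$ are the models of a presentation: the
generators are the tuples $\vec x$, with
$c(\vec x)=\prod_i\Norm{x_i}$, and the relations express linearity and
continuity in each argument. It thus makes sense to call a multilinear
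map universal. For any cones $P$ and $Q$, Theorem~\ref{th:present}
provides a universal bilinear map, which we write
\[
  P\times Q\to P\Tc Q\,,\qquad (x,y)\mapsto x\Tc y\,.
\]

\subsection{The symmetric monoidal closed structure}

\begin{lemma}\label{lem:param}
  Let $\tau\in\CLin(\vec P;T)$ be universal. For any cones $\vec Q$ and
  $R$, substituting $\tau$ in the first argument is a bijection
  $\CLin(T,\vec Q;R)\to\CLin(\vec P,\vec Q;R)$. The same holds for
  substitution in any other argument.
\end{lemma}

\begin{proof}
  Let $H=Q_1\multimap(\cdots\multimap(Q_k\multimap R)\cdots)$. After
  $k$ applications of~\eqref{eq:curry} on each side, substitution
  becomes the map $h\mapsto h\circ\tau$ from $\CLin(T,H)$ to
  $\CLin(\vec P;H)$, which is bijective by hypothesis. For the last
  statement, permute the arguments.
\end{proof}

A \emph{tensor expression} $B$ is a term built with $\Tc$ from a unit
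symbol and variables, each variable occurring once. Substituting cones
for the variables and $\One$ for the unit gives a cone $B(\vec P)$.
Substituting elements $x_i\in P_i$ and the number $1$ gives a
\emph{pure tensor} $B(\vec x)\in B(\vec P)$.

\begin{lemma}\label{lem:tree}
  The map $\vec x\mapsto B(\vec x)$ is a universal multilinear map. In
  particular, morphisms out of $B(\vec P)$ which agree on pure tensors
  are equal.
\end{lemma}

\begin{proof}
  We use induction on $B$. For a variable the map is the identity. For
  the unit, $h\mapsto h(1)$ is a bijection $\CLin(\One,R)\to\Ball R$,
  since $\lambda\mapsto\lambda r$ is continuous by
  Lemma~\ref{lem:basic}(b). Let $B=B_1\Tc B_2$, and let $\vec P_1$ and
  $\vec P_2$ be the corresponding sublists of $\vec P$. The definition
  of $\Tc$ and two uses of Lemma~\ref{lem:param} give bijections
  \[
    \CLin(B(\vec P),R)\simeq\CLin(B_1(\vec P_1),B_2(\vec P_2);R)
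    \simeq\CLin(\vec P_1,B_2(\vec P_2);R)
    \simeq\CLin(\vec P_1,\vec P_2;R)\,,
  \]
  whose composite sends $h$ to $\vec x\mapsto h(B(\vec x))$.
\end{proof}

\begin{theorem}\label{th:smcc}
  $(\CLin,\Tc,\One)$ is a symmetric monoidal closed category. Its
  internal hom is $\multimap$, and its evaluation morphism satisfies
  $\Ev(f\Tc x)=f(x)$.
\end{theorem}

\begin{proof}
  For morphisms $f$ and $g$, let $f\Tc g$ be the unique morphism
  sending $x\Tc y$ to $f(x)\Tc g(y)$. Uniqueness makes $\Tc$ a functor.

  If $B$ and $B'$ have the same variables, Lemma~\ref{lem:tree} gives a
  unique isomorphism $B(\vec P)\to B'(\vec P)$ sending $B(\vec x)$ to
  $B'(\vec x)$. The associator, the unitors and the symmetry are the
  instances
  \[
    (x\Tc y)\Tc z\mapsto x\Tc(y\Tc z)\,,\qquad
    1\Tc x\mapsto x\,,\qquad x\Tc1\mapsto x\,,\qquad
    x\Tc y\mapsto y\Tc x\,.
  \]
  In a naturality square for morphisms $f_1,\dots,f_n$, both paths send
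  $B(\vec x)$ to $B'(f_1(x_1),\dots,f_n(x_n))$. In a coherence diagram
  (pentagon, triangle, hexagon, involutivity of the symmetry) from
  $B(\vec P)$ to $B'(\vec P)$, both paths send $B(\vec x)$ to
  $B'(\vec x)$. All these diagrams commute by Lemma~\ref{lem:tree}.

  Finally, \eqref{eq:curry} and universality give
  $\CLin(P,Q\multimap R)\simeq\CLin(P,Q;R)\simeq\CLin(P\Tc Q,R)$. This
  bijection sends $g$ to the morphism $x\Tc y\mapsto g(x)(y)$, which is
  $\Ev\circ(g\Tc\Id_Q)$ if $\Ev$ denotes the image of
  $\Id_{Q\multimap R}$. So the category is closed.
\end{proof}

\subsection{Probabilistic coherence spaces}

We recall the description of $\PCOH$ from~\cite{DE}. For a countable
set $I$ and $\mathcal U\subseteq\Realp^I$, let $\mathcal U^\perp$ be
the set of all $u'\in\Realp^I$ such that
$\langle u,u'\rangle=\sum_au_au'_a\leq1$ for every $u\in\mathcal U$. A
PCS $X$ is a countable set $|X|$ together with a set
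$\Pc X=(\Pc X)^{\perp\perp}\subseteq\Realp^{|X|}$ on which every
coordinate is bounded and not identically zero. The PCS $X\multimap Y$
has web $|X|\times|Y|$, and $\PCOH(X,Y)=\Pc(X\multimap Y)$ consists of
the nonnegative matrices which map $\Pc X$ into $\Pc Y$. The PCS
$X\otimes Y$ has the same web, and
\[
  \Pc(X\otimes Y)=\{u\otimes v\mid u\in\Pc X,\ v\in\Pc Y\}^{\perp\perp}
  \qquad\text{where }(u\otimes v)_{a,b}=u_av_b\,.
\]
The unit is $(\{*\},[0,1])$. One has
$(s\otimes t)(u\otimes v)=su\otimes tv$, and the structural
isomorphisms are induced by the evident bijections of webs.

The nonnegative multiples of elements of $\Pc X$ form a cone $\Pb X$
with unit ball $\Pc X$, in which order and lubs are
coordinatewise~\cite{EPT}; the coordinates separate its points. It
contains the basis vectors $e_a$. Each $u\in\Pb X$ is the lub of its
restrictions to finite subsets of $|X|$, so every linear continuous
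$h:\Pb X\to R$ satisfies
\begin{equation}\label{eq:basis}
  h(u)=\sum_{a\in|X|}u_ah(e_a)\,.
\end{equation}
For $R=\Pb Y$ this says that $h$ is given by a unique matrix. Matrix
application is therefore a linear bijection
\begin{equation}\label{eq:pcoh-hom}
  \Pb(X\multimap Y)\simeq(\Pb X\multimap\Pb Y)
\end{equation}
which matches the unit balls, hence an isomorphism of cones. In
particular $\Pb:\PCOH\to\CLin$ is a full and faithful functor.

\begin{lemma}\label{lem:pcoh}
  The bilinear map $\Pb X\times\Pb Y\to\Pb(X\otimes Y)$,
  $(u,v)\mapsto u\otimes v$, is universal.
\end{lemma}

\begin{proof}
  Let $f\in\CLin(\Pb X,\Pb Y;R)$. Put $I=|X|\times|Y|$ and
  $r_{a,b}=f(e_a,e_b)$. By~\eqref{eq:basis} in each argument,
  \begin{equation}\label{eq:bil}
    f(u,v)=\sum_{i\in I}(u\otimes v)_i\,r_i\,.
  \end{equation}
  Since $e_{a,b}=e_a\otimes e_b$, \eqref{eq:basis} also shows that the
  only possible extension of $f$ is $h(w)=\sum_{i\in I}w_ir_i$.

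  Fix $w\in\Pc(X\otimes Y)$ and a finite $F\subseteq I$. We claim that
  $\Norm{\sum_{i\in F}w_ir_i}\leq1$. Consider the function
  \[
    p:\Real^F\to\Real\,,\qquad
    p(t)=\Bigl\|\sum_{i\in F}\max(t_i,0)\,r_i\Bigr\|\,.
  \]
  It is sublinear, because the norm of $R$ is monotone and sublinear.
  By the Hahn--Banach theorem, a sublinear function dominates a linear
  form which agrees with it at a prescribed point. So there is
  $w'\in\Real^F$ such that $\langle t,w'\rangle\leq p(t)$ for all $t$,
  with equality at $t=w|_F$. Taking $t=-e_i$ gives $w'_i\geq0$. Extend
  $w'$ by zero to $I$. For $u\in\Pc X$ and $v\in\Pc Y$, \eqref{eq:bil}
  gives
  \[
    \langle u\otimes v,w'\rangle\leq p((u\otimes v)|_F)
    \leq\Norm{f(u,v)}\leq1\,.
  \]
  The definition of $\Pc(X\otimes Y)$ now yields
  $p(w|_F)=\langle w,w'\rangle\leq1$, as claimed.

  Thus $h$ is well defined on $\Pb(X\otimes Y)$ and maps the unit ball
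  into $\Ball R$. It is the pointwise lub of its finite partial sums,
  which are linear and continuous by Lemma~\ref{lem:basic}(b), so it is
  a morphism by Lemma~\ref{lem:hom}. By~\eqref{eq:bil},
  $h(u\otimes v)=f(u,v)$.
\end{proof}

Together with Theorem~\ref{th:smcc}, the next statement is the main
theorem of~\cite{Ehrhard}.

\begin{theorem}\label{th:pcoh}
  The full and faithful functor $\Pb:\PCOH\to\CLin$ is strong symmetric
  monoidal and preserves internal homs. Thus $\PCOH$ is a full sub-SMCC
  of $\CLin$.
\end{theorem}

\begin{proof}
  The functor $\Pb$ sends the unit to $\One$. Lemma~\ref{lem:pcoh}
  gives isomorphisms $\Pb X\Tc\Pb Y\simeq\Pb(X\otimes Y)$ sending
  $u\Tc v$ to $u\otimes v$. In both categories, tensor products of
  morphisms and structural isomorphisms act on pure tensors by the same
  formulas. So the naturality squares and the diagrams of a symmetric
  monoidal functor commute, by Lemma~\ref{lem:tree}. Evaluation in
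  $\PCOH$ sends $t\otimes u$ to $tu$, so the canonical comparison of
  internal homs is the isomorphism~\eqref{eq:pcoh-hom}.
\end{proof}

\section{The exponential}\label{sec:exp}

The category $\CLin$ has the terminal object $\top=\{0\}$ and binary
products: $P\With Q$ is $P\times Q$ with componentwise operations and
norm $\max(\Norm x,\Norm y)$. Its order and lubs are componentwise.

\paragraph{Stable functions.}
For a finite family $(x_i)_{i\in N}$ in $P$ and $J\subseteq N$, put
$x_J=\sum_{i\in J}x_i$. Call the family \emph{admissible} if
$x_N\in\Ball P$. A function $f:\Ball P\to R$ is \emph{totally monotone}
if every admissible family satisfies
\begin{equation}\label{eq:tm}
  \sum_{J\subseteq N,\ \#(N\setminus J)\text{ odd}}f(x_J)
  \ \leq\sum_{J\subseteq N,\ \#(N\setminus J)\text{ even}}f(x_J)\,.
\end{equation}
As in~\cite{Ehrhard}, $\Cstab(P,R)$ is the set of continuous totally
monotone functions $\Ball P\to\Ball R$. We call its elements
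\emph{stable}.

\begin{lemma}\label{lem:mobius}
  A function $f:\Ball P\to R$ is totally monotone if and only if, for
  each admissible family $(x_i)_{i\in N}$, there are
  \emph{coefficients} $c_I\in R$, for $I\subseteq N$, such that
  $f(x_J)=\sum_{I\subseteq J}c_I$ for all $J\subseteq N$. Such a
  function is monotone.
\end{lemma}

\begin{proof}
  Being cancellative, $R$ embeds in its group of formal differences. By
  M\"obius inversion the equations have exactly one solution in this
  group, namely $c_I=\sum_{J\subseteq I}(-1)^{\#(I\setminus J)}f(x_J)$.
  The condition $c_I\in R$ is~\eqref{eq:tm} for the subfamily
  $(x_i)_{i\in I}$. For monotonicity, use a family with two elements.
\end{proof}

Every morphism $h$ of $\CLin$ is stable: its coefficients are
$c_{\{i\}}=h(x_i)$, the others being $0$.

\begin{lemma}\label{lem:stable}
  Let $f\in\Cstab(P,Q)$, $f'\in\Cstab(P,Q')$ and $g\in\Cstab(Q,R)$.
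  Then $g\circ f$ and $x\mapsto f(x)\Tc f'(x)$ are stable.
\end{lemma}

\begin{proof}
  Both functions take values in the unit ball, and the first is clearly
  continuous. So is the second, by separate continuity of $\Tc$: for
  $(x_n)$ monotone, an upper bound of the $f(x_n)\Tc f'(x_n)$ bounds
  all the $f(x_m)\Tc f'(x_n)$.

  Let $c_I$ and $c'_I$ be the coefficients of $f$ and $f'$ on an
  admissible family $(x_i)_{i\in N}$. The family
  $(c_I)_{I\in\mathcal P(N)}$ has sum $f(x_N)$, so it is admissible in
  $Q$. Let $d_{\mathcal K}$, for $\mathcal K\subseteq\mathcal P(N)$, be
  the coefficients of $g$ on it. Then
  \[
    g(f(x_J))=\sum_{\mathcal K\subseteq\mathcal P(J)}d_{\mathcal K}
    =\sum_{L\subseteq J}\ \sum_{\bigcup\mathcal K=L}d_{\mathcal K}\,,
    \qquad
    f(x_J)\Tc f'(x_J)=\sum_{L\subseteq J}\ \sum_{I\cup K=L}c_I\Tc c'_K\,,
  \]
  and Lemma~\ref{lem:mobius} applies.
\end{proof}

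\paragraph{The universal stable function.}
The stable functions on $P$ are the models of a presentation with
$S=\Ball P$ and $c=1$, whose relations express~\eqref{eq:tm} and
continuity. Theorem~\ref{th:present} gives a cone $\Ex P$ and a stable
function $x\mapsto x^!$ from $\Ball P$ to $\Ball(\Ex P)$ such that each
$f\in\Cstab(P,R)$ has a unique extension
$\widetilde f\in\CLin(\Ex P,R)$ with $\widetilde f(x^!)=f(x)$. By
rescaling, two elements of $\Ex P\multimap R$ which agree on all the
$x^!$ are equal. Applying this to one argument at a time, and then
Lemma~\ref{lem:tree}, we obtain for any tensor expression $B$:
\begin{equation}\label{eq:test}
  \text{morphisms out of }B(\Ex P_1,\dots,\Ex P_n)
  \text{ which agree on all }B(x_1^!,\dots,x_n^!)\text{ are equal.}
\end{equation}

\begin{lemma}\label{lem:seely}
  There are isomorphisms $m^0:\One\to\Ex\top$ and
  $m^2:\Ex P\Tc\Ex Q\to\Ex(P\With Q)$ with $m^0(1)=0^!$ and
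  $m^2(x^!\Tc y^!)=(x,y)^!$.
\end{lemma}

\begin{proof}
  It suffices to show that $0\mapsto1$ and $(x,y)\mapsto x^!\Tc y^!$
  are universal stable functions on $\top$ and on $P\With Q$. For the
  first, $\Cstab(\top,R)$ and $\CLin(\One,R)$ are both identified with
  $\Ball R$. The second is stable by Lemma~\ref{lem:stable}, and
  factorizations through it are unique by~\eqref{eq:test}. It remains
  to factor a given $f\in\Cstab(P\With Q,R)$.

  Fix an admissible family $(x_i)_{i\in N}$ in $P$. For $y\in\Ball Q$,
  define $c_I(y)$ in the group of differences of $R$ by the equations
  $f(x_J,y)=\sum_{I\subseteq J}c_I(y)$. If $(y_k)_{k\in M}$ is
  admissible in $Q$, then the $(x_i,0)$ and the $(0,y_k)$ together form
  an admissible family in $P\With Q$. So there are $d_{I,K}\in R$ such
  that
  \[
    f(x_J,y_L)=\sum_{I\subseteq J}\sum_{K\subseteq L}d_{I,K}\,,
    \qquad\text{whence}\qquad
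    c_I(y_L)=\sum_{K\subseteq L}d_{I,K}
  \]
  by uniqueness of the $c_I(y_L)$. Thus each $c_I$ takes its values in
  $R$ and is totally monotone. The sum of these monotone functions is
  $f(x_N,\_)$, which is continuous with values in $\Ball R$. By
  Lemma~\ref{lem:basic}(c), each $c_I$ is therefore stable. Their sum
  is totally monotone too, so $f(x,\_)$ is stable for every
  $x\in\Ball P$.

  Let $g(x)\in\Ball(\Ex Q\multimap R)$ be the extension of $f(x,\_)$.
  We have $g(x_J)=\sum_{I\subseteq J}\widetilde{c_I}$, as both sides
  agree on every $y^!$, so $g$ is totally monotone. If $x_n\uparrow x$
  in $\Ball P$, then $\sup_ng(x_n)$ sends $y^!$ to
  $\sup_nf(x_n,y)=f(x,y)$, and hence equals $g(x)$. So $g$ is stable,
  and $\Ev\circ(\widetilde g\Tc\Id)$ sends $x^!\Tc y^!$ to $f(x,y)$.
\end{proof}

A \emph{Seely category}~\cite{Mellies} is an SMCC with finite products,
a comonad $(\Ex,\Der,\Dig)$, and natural isomorphisms $m^0,m^2$ which
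make $\Ex$ a symmetric monoidal functor from $(\With,\top)$ to
$(\Tc,\One)$ and satisfy
\begin{equation}\label{eq:seely}
  \Ex\langle\Ex\Proj_1,\Ex\Proj_2\rangle\circ\Dig\circ m^2
  =m^2\circ(\Dig\Tc\Dig)\,.
\end{equation}

\begin{theorem}\label{th:seely}
  $\CLin$ is a Seely category, and the Kleisli category of $\Ex$ is
  isomorphic to $\Cstab$.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:stable}, $\Cstab$ is a category. The universal
  property of $\Ex P$ says that the functor $\CLin\to\Cstab$ which
  restricts morphisms to unit balls has a left adjoint. The induced
  comonad is given by
  \[
    (\Ex h)(x^!)=h(x)^!\,,\qquad\Der(x^!)=x\,,\qquad
    \Dig(x^!)=(x^!)^!\,.
  \]
  These formulas show that $f\mapsto\widetilde f$ sends the identities
  and composition of $\Cstab$ to those of the Kleisli category.

  The remaining axioms follow from~\eqref{eq:test}. Both paths of the
  naturality square of $m^2$ for morphisms $h,k$ send $x^!\Tc y^!$ to
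  $(h(x),k(y))^!$. Those of the associativity diagram send
  $(x^!\Tc y^!)\Tc z^!$ to $(x,(y,z))^!$, those of the symmetry diagram
  send $x^!\Tc y^!$ to $(y,x)^!$, and those of the unit diagrams send
  $1\Tc x^!$ and $x^!\Tc1$ to $x^!$. Both sides of~\eqref{eq:seely}
  send $x^!\Tc y^!$ to $(x^!,y^!)^!$.
\end{proof}

The Kleisli category of a Seely category is cartesian
closed~\cite{Mellies}. So we also recover, for separated cones, the
cartesian closedness of $\Cstab$ proved in~\cite{EPT}.

\section{Conclusion}

Our tensor product and exponential have the same universal properties
as those of~\cite{Ehrhard}, and are thus canonically isomorphic to
them. The further results of that paper, namely the density of PCSs,
the completeness of $\CLin$ and the extension to measurable cones, are
neither used nor reproved here.

The construction also describes the elements of $P\Tc Q$. They are the
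functionals on scalar bilinear forms which extend boundedly and
naturally to bilinear maps with values in arbitrary cones. The norm and
the order of $P\Tc Q$, however, are computed using all codomains. We
have not determined whether scalar forms suffice for this, a question
related to the conjecture of~\cite{Ehrhard} that $P\Tc Q$ is the
subcone generated by the pure tensors in the dual of the cone of
bilinear forms.

\section{Appendix}

The two lemmas proved here are standard, see~\cite{EPT,Ehrhard}.

\subsection{Proof of Lemma~\ref{lem:basic}}

\begin{proof}
  (a) Multiplication by a positive scalar is an order automorphism, so
  the statement reduces to completeness.

  (b) If $x_m+v\leq z$ for all $m$, then $x_m\leq z-v$ for all $m$, and
  so $x+v\leq z$. An upper bound of the $x_n+y_n$ bounds every
  $x_m+y_n$. By this remark it bounds every $x+y_n$, and then $x+y$.
  For scalars, let $v=\sup_n\lambda_nx\leq\lambda x$. We have
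  $\lambda x-v\leq(\lambda-\lambda_n)x$ for all $n$, so $\lambda x-v$
  has norm $0$ and $v=\lambda x$. An upper bound of the $\lambda_nx_n$
  bounds every $\lambda_mx_n$, hence every $\lambda_mx$, hence
  $\lambda x$.

  (c) By (a), $x'=\sup_nx_n$ exists, and $x'\leq x$. Since $x'+y$
  bounds the $x_n+y_n$, we have $x+y\leq x'+y$. Cancelling $y$ gives
  $x\leq x'$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:hom}}

\begin{proof}
  Sums and scalar multiples of linear continuous maps are continuous by
  Lemma~\ref{lem:basic}(b), and the axioms of a positive cone are
  inherited from $Q$. If $f(x)\leq g(x)$ for all $x$, the map
  $x\mapsto g(x)-f(x)$ is linear, hence monotone, and it is continuous
  by Lemma~\ref{lem:basic}(c). So the order is pointwise.

  The pointwise lub of a monotone sequence in $\Ball(P\multimap Q)$
  exists and has norm at most $1$ by Lemma~\ref{lem:basic}(a). It is
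  linear by Lemma~\ref{lem:basic}(b), and continuous because two lubs
  can be exchanged. So $P\multimap Q$ is complete, with pointwise lubs.
  Finally, the morphisms $f\mapsto\ell(f(x))$, for $x\in\Ball P$ and
  $\ell\in\CLin(Q,\One)$, separate its points.
\end{proof}

\end{document}
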